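\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\ts}{\vspace{\baselineskip}\noindent{\bf Proof.}$\;\;$}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\CC}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\md}{{\rm mod}}

\title{Galois covers of Mirror Quintics and a converse to the Shioda construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bini, van Geemen and Kelly showed that certain pencils of degree $n$
hypersurfaces in $\PP^{n-1}$ have quotients, by finite abelian groups,
which are birational to the Mirrors of the Dwork pencil. We prove a
converse, for all $n\geq 5$ and all finite groups. A Galois cover of a very
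general Mirror which has Kodaira dimension zero is abelian. Among the
families of smooth hypersurfaces of degree $n$ with a finite group action,
there is exactly one for each partition of $n$ whose quotients are
birational to the Mirrors. For quintics the result holds member by member:
a smooth quintic is a Galois cover of a Mirror quintic if and only if it
lies in one of seven pencils.
\end{abstract}

\maketitle

\section*{Introduction}
The Mirror quintics $M_t$ of Greene and Plesser \cite{GP} are obtained by
dividing the Dwork quintics by a group of order $125$. Doran, Greene and
Judes \cite{DGJ} studied five more pencils of symmetric quintics with the
same Picard Fuchs equation. Bini, van Geemen and Kelly explained this
coincidence with a construction of Shioda \cite{Sh}. Their main theorem
\cite{BGK} concerns a pencil $X_{A,t}$ of degree $n$ in $\PP^{n-1}$, attached
to an invertible matrix $A$ of non-negative integers with row and column sums
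$n$. It provides a finite abelian group $H_A$ such that $X_{A,t}/H_A$ is
birational to the $(n-2)$-dimensional Mirror $M_t$.

This theorem has been extended to weighted projective spaces \cite{Bi} and to
other monomial deformations \cite{Kl}. There are similar results for Berglund
H\"ubsch Krawitz mirrors \cite{Ke}, \cite{Sho} and for derived categories
\cite{DFK}. All of these start from an equation with few monomials and a
diagonal group. They leave open whether other hypersurfaces, or other groups,
give the same quotients. For $n=5$ the possible groups were classified, with
the help of a computer, by Oguiso and Yu \cite{OY}, and Yu \cite{Yu} tabulated
Hodge numbers of the quotients. We do not use these lists, which are not
available for general $n$. For Galois covers between Calabi Yau (CY) manifolds
in general we refer to Verni \cite{Ve}.

In this paper we turn the theorem of \cite{BGK} into an equivalence for smooth
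hypersurfaces. For a permutation $\sigma\in S_n$ let
$$
X_{\sigma,t}\,:=\,Z\Big(\sum_{i=1}^n x_i^{n-1}x_{\sigma(i)}\,-\,nt\,x_1x_2\cdots x_n\Big)
\qquad(\subset\PP^{n-1}).
$$
This is one of the pencils $X_{A,t}$, and we write $H_\sigma$ for its group.
Let $X$ be any smooth hypersurface of degree $n\geq5$ in $\PP^{n-1}$ and let
$G$ be any group of automorphisms of $X$. We show that
$$
X/G\ \mbox{is birational to a Mirror}
\quad\Longleftrightarrow\quad
(X,G)\cong(X_{\sigma,s},H_\sigma)\ \mbox{for some}\ \sigma,s,
$$
whenever the pair $(X,G)$ has a non-trivial deformation (Theorem
\ref{converse}). This settles the question for families, and leaves at most
finitely many pairs undecided for each $n\geq 6$. For $n=5$ the equivalence
holds with no hypothesis (Theorem \ref{quintics}). There are then seven
pencils, one more than in the tables of \cite{DGJ} and \cite{BGK}.

The main step is not restricted to hypersurfaces: for transcendental $t$, every
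Galois cover of $M_t$ of Kodaira dimension zero has an abelian Galois group,
generated by $n-2$ elements (Theorem \ref{abelian}). The proof uses two real
tori in $M_t$ with intersection number $\pm1$. Counting the intersection
points of their lifts shows that the Galois group is the product of the images
of their fundamental groups.

\section{The Mirrors and symmetric hypersurfaces}

\subsection{The Mirrors}\label{mirrors}
We work over $\CC$. Throughout, $n\geq5$ and $r:=n-2$. The Dwork hypersurface
$X_t=X_{id,t}$ is smooth for $t$ in $B:=\{t\in\CC:\,t^n\neq1\}$. Its quotient
by the diagonal group $H\cong(\ZZ/n\ZZ)^{r}$ is a compactification of
$$
M_t^\circ\,:=\,\{z\in T:\;z_1+\ldots+z_n=nt\},\qquad
T\,:=\,\{z\in(\CC^*)^n:\;z_1z_2\cdots z_n=1\}.
$$
We recall the usual toric desingularization \cite{Ba}. The fan of
$\PP^{n-1}/H$ is spanned by the faces of a reflexive simplex which is $n$ times
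a unimodular simplex. This simplex has a regular unimodular triangulation, so
$\PP^{n-1}/H$ has a projective crepant toric resolution. Let $M_t$ be the
closure of $M_t^\circ$ in it. On a boundary orbit, $M_t$ is defined by
$\sum_{i\in I}z_i=0$ for a proper subset $I$ of the indices, and the ratios of
these $z_i$ to one of them are part of a coordinate system. Thus $M_t$ meets
each boundary orbit transversally, in an irreducible or empty set.

We get a projective family $\cM\rightarrow\CC$, defined over $\QQ$, with smooth
total space. It is smooth over $B$, and the only singular point of $M_1$ is a
node at $z=(1,\ldots,1)$. By a \emph{Mirror} we mean a fiber $M_t$ with $t\in B$.
It is a crepant resolution of $X_t/H$, so its canonical bundle is trivial. It
is simply connected, since $X_t$ is and $H$ is generated by elements with fixed
points (\cite{Ar}, \cite[Theorem 7.8]{Ko}).

As ${\rm Pic}(X_t)$ is generated by a hyperplane section, the class group of
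$M_t^\circ$ is torsion. Therefore ${\rm Pic}(M_t)\otimes\QQ$ is spanned by the
boundary divisors, each of which is defined over $\QQ(t)$.

\subsection{Symmetric hypersurfaces}\label{pairs}
Let $X=Z(F)\subset\PP^{n-1}$ be smooth of degree $n$. Its automorphism group is
a finite subgroup of $PGL_n(\CC)$ \cite{MM}. By a \emph{pair} $(X,G)$ we mean
such an $X$ with a group $G$ of automorphisms which fix the holomorphic
$r$-form. The last condition is automatic if $X/G$ is birational to a Mirror.
It implies that no $g\neq1$ in $G$ fixes a divisor pointwise, and that
$$
\tG\,:=\,\{g\in GL_n(\CC):\;[g]\in G,\;F\circ g=F\}
$$
is a subgroup of $SL_n(\CC)$. This group is a central extension of $G$ by
$\mu_n$.

Let $V$ be the space of linear forms. By Griffiths' residue theorem,
$H^{r-1,1}(X)$ is the quotient of $S^nV$ by the degree $n$ part of the Jacobian
ideal, which is isomorphic to ${\rm End}(V)$. So the number of moduli of the
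pair is
\begin{equation}\label{moduli}
\md(X,G)\,:=\,\dim H^{r-1,1}(X)^G\,=\,\dim (S^nV)^{\tG}-\dim{\rm End}_{\tG}(V).
\end{equation}
The pair is \emph{rigid} if $\md(X,G)=0$. For each $n$ there are only finitely
many rigid pairs up to isomorphism. Indeed, the order of $\tG$ is bounded, so
there are finitely many such groups up to conjugacy. If the pair is rigid, then
$F$ lies in an open orbit of the centralizer of $\tG$ on $(S^nV)^{\tG}$, and
there is at most one open orbit.

\subsection{Junior elements}\label{junior}
Let $g\in G$ and let $Z$ be a component of the fixed locus $X^g$. Write the
eigenvalues of $g$ on the tangent space of $X$ at a point of $Z$ as
$e^{2\pi i\theta_j}$ with $0\leq\theta_j<1$. The integer $a=\sum\theta_j$ is the
\emph{age} of $(g,Z)$. If $a=1$ we call $(g,Z)$, and also $g$, \emph{junior}. By
\cite{IR}, the crepant exceptional divisors over $X/G$ correspond bijectively
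to the $G$-orbits of junior $(g,Z)$, and their inertia groups are generated by
the corresponding $g$.

Assume that $X/G$ is birational to $M_t$. Orbifold Hodge numbers are invariant
under crepant birational maps of complete varieties with Gorenstein quotient
singularities \cite{Ya}. Thus
\begin{equation}\label{orb}
h^{p,q}(M_t)\,=\,\sum_{(g,Z)}\dim H^{p-a,q-a}(Z)^{{\rm Stab}(g,Z)},
\end{equation}
where the sum is over $G$-orbits and includes $(1,X)$.

Take first $(X,G)=(X_t,H)$. For $g\neq1$ the quotients $Z/{\rm Stab}(g,Z)$ are
projective spaces, and $H^{r-1,1}(X_t)^H$ is the line spanned by
$x_1\cdots x_n$. Hence $h^{r-1,1}(M_t)=1$ and the Kodaira Spencer map of $\cM$ is
an isomorphism at each $t\in B$. So all small deformations of a Mirror are
induced from $\cM$.

For any pair with $X/G$ birational to $M_t$ we now have:
\begin{itemize}
\item[(J1)] $\md(X,G)\leq1$;
\item[(J2)] there are $h^{1,1}(M_t)-1$ orbits of junior $(g,Z)$;
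\item[(J3)] $G$ is generated by its junior elements.
\end{itemize}
The first two statements follow from (\ref{orb}). For the third, consider the
normalization of $M_t$ in $\CC(X)$. Its branch divisors on $M_t$ are crepant and
exceptional over $X/G$. Their inertia groups generate $G$, because $M_t$ is
smooth and simply connected.

\subsection{The pencils $X_{\sigma,t}$}\label{pencils}
The pencil $X_{\sigma,t}$ has the matrix $A=(n-1)I+P_\sigma$, where $P_\sigma$ is
the permutation matrix. The formulas
$$
z_i\,=\,x_i^{n-1}x_{\sigma(i)}/(x_1x_2\cdots x_n)
$$
define an isogeny from the torus of $\PP^{n-1}$ onto $T$, and the inverse image
of $M_t^\circ$ is open in $X_{\sigma,t}$. This is the map $q_{A,t}$ of \cite{BGK}.
Its Galois group $H_\sigma=H_A$ is the kernel of the isogeny. If $\sigma$ has
cycles of lengths $l_1,l_2,\ldots$, then
$$
\sharp H_\sigma\,=\,\det(A)/n^2\,=\,n^{-2}\prod_j\big((n-1)^{l_j}-(-1)^{l_j}\big).
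$$

The variety $X_{\sigma,t}=Z(F)$ is smooth if and only if $t\in B$. In the torus
this follows from \ref{mirrors}. At a singular point outside the torus, the
equations $x_j\partial F/\partial x_j=0$ force all $x_i^{n-1}x_{\sigma(i)}$ to
vanish, since $A$ is invertible. So at least half of the coordinates are zero.
If $x_i\neq0$ we then find $\partial F/\partial x_{\sigma(i)}=x_i^{n-1}\neq0$, a
contradiction.

\section{Galois covers of the Mirrors}

\subsection{The torus and the sphere}\label{torus}
For $n=5$ the two cycles which follow go back to \cite{CDGP}. We need some
freedom in the choice of the torus, in order to avoid a given divisor.

For $t\neq0$ put $w_i:=z_i/(nt)$ and $\epsilon:=(nt)^{-n}$. Then $M_t^\circ$ is
defined by
$$
w_1+\ldots+w_n=1,\qquad w_1w_2\cdots w_n=\epsilon.
$$
The functions $u_1:=w_1w_n$ and $u_i:=w_i$, for $2\leq i\leq n-1$, are local
coordinates on the hyperplane $\sum w_i=1$ near $(0,\ldots,0,1)$. Fix positive
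real numbers $a_1,\ldots,a_{n-1}$ with sum $1$ which are linearly independent
over $\QQ$. For $|t|$ large, we define in this coordinate neighborhood an
$r$-dimensional torus
$$
\tau_t\,:=\,\{\,|u_i|=|\epsilon|^{a_i},\quad u_1\cdots u_{n-1}=\epsilon\,\}
\qquad(\subset M_t^\circ).
$$
Let $\cE\subset\cM$ be a divisor. Choose a non-zero polynomial
$P(w_1,\ldots,w_{n-1})$ which vanishes on $\cE\cap M_t^\circ$ for all $t\neq0$. On
$\tau_t$ we have $|w_i|=|\epsilon|^{a_i}(1+o(1))$, so one monomial of $P$
dominates the others. Hence $\tau_t$ does not meet $\cE$ for $|t|$ large.

For real $t>1$, the set $\delta_t$ of points of $M_t^\circ$ with positive real
coordinates is a level set of a proper, strictly convex function of the
$\log z_i$. It is an $r$-sphere, and it is the vanishing cycle for the node of
$M_1$. For $t$ large it meets $\tau_t$ only in the point $u_i=\epsilon^{a_i}$, and
it does so transversally. Moreover $\tau_t\cdot\tau_t=0$, as one sees by varying
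the $a_i$. Let $\varphi$ be the monodromy along a loop which follows the real
axis, goes around $1$ and returns. The Picard Lefschetz formula gives
$\varphi_*\tau_t=\tau_t\pm\delta_t$, and therefore
\begin{equation}\label{one}
\tau_t\cdot\varphi_*\tau_t\,=\,\pm1.
\end{equation}

\subsection{Lemma}\label{lift}
Let $S$ be a smooth curve with a non-constant map $t:S\rightarrow B-\{0\}$. Let
$\cX\rightarrow S$ be a smooth projective family of connected $r$-folds with
$p_g=1$, with a fiberwise action of a finite group $G$. Let
$\pi:\cX\rightarrow\cM\times_{\CC}S$ be a $G$-invariant morphism over $S$ which is
an \'etale Galois cover with group $G$ away from a divisor $\cE\subset\cM$.

Then there is a point $s_\infty$ over $t=\infty$ in the completion of $S$ with
the following property. For all $s$ near $s_\infty$, some connected component
$\tilde\tau$ of $\pi^{-1}(\tau_{t(s)})$ has a $G$-invariant class in
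$H_r(X_s,\QQ)$.

\ts
We may replace $S$ by a finite cover. By semistable reduction \cite{KKMS}, we
may then extend $\cX$ over the points with $t=\infty$ to a projective family
with smooth total space and with reduced, simple normal crossing fibers. We may
also assume that $(w_1:\ldots:w_n)$ is a morphism on this model.

The field $\CC(\cX)$ is finite over $\CC(w_1,\ldots,w_{n-1})$. Extend the
monomial valuation with $\nu(w_i)=a_i$ to it, and let $x$ be the center of
$\nu$. As $\nu(\epsilon)=1$, the point $x$ lies over a point $s_\infty$ with
$t=\infty$. The $u_i$ are regular at $x$ and their product is $\epsilon$. So each
$u_i$ is a unit times a monomial in local equations $y_j$ of those components
of the fiber which pass through $x$.

The $n-1$ numbers $\nu(u_i)=a_i$ are independent over $\QQ$. Thus there are
$n-1=r+1$ such components, $x$ is a closed point, and the matrix $(c_{ij})$ of
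exponents is invertible. After multiplying the $y_j$ by holomorphic units we have
$$
u_i\,=\,\prod_j y_j^{c_{ij}},\qquad a_i\,=\,\sum_jc_{ij}b_j,
$$
where $b_j>0$ is the value of $\nu$ on the original $y_j$. Then
$\epsilon=(\prod y_j)^e$, where $e$ is the order of $\epsilon$ at $s_\infty$, and so
$s:=\prod y_j$ is a local parameter at $s_\infty$. The torus
$$
\tilde\tau\,:=\,\{\,|y_j|=|\epsilon|^{b_j},\quad y_1\cdots y_{r+1}=s\,\}
\qquad(\subset X_s)
$$
is an unramified cover of $\tau_t$, hence it is a component of $\pi^{-1}(\tau_t)$.

This torus is a deformation retract of the Milnor fiber at the $(r+1)$-fold
point $x$. By Steenbrink's description of the limit mixed Hodge structure
(\cite{St}, \cite[Chapter 11]{PS}), restriction to that Milnor fiber is a
morphism of mixed Hodge structures
$$
H^r_{\lim}(X_s,\QQ)\,\longrightarrow\,H^r(\tilde\tau,\QQ)\,=\,\QQ(-r).
$$
Let $H'$ be the $G$-stable complement of the invariants in $H^r(X_s,\QQ)$. It is
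a subvariation of Hodge structure. Since $H^{r,0}(X_s)$ is spanned by the
pull-back of the form on $M_t$, we have $F^rH'=0$, and this remains true in the
limit. By strictness $H'$ maps to zero in $\QQ(-r)$. So the class of $\tilde\tau$
annihilates $H'$, which means that it is $G$-invariant.
\qed

\subsection{Lemma}\label{groups}
Let $G=KK'$ be a finite group which is the product of two abelian subgroups. If
$K$ and $K'$ have the same image in $G/[G,G]$, then $G=K$.

\ts
Put $N=[G,G]$. Both $K$ and $K'$ map onto $G/N$, so it suffices to show that
$N=1$. By a theorem of It\^o \cite{It}, a product of two abelian groups has an
abelian commutator subgroup. Suppose that $N\neq1$. The hypotheses pass to
quotients, so we may assume that $N$ is a minimal normal subgroup.

Since $G=NK$ is not abelian, some $k\in K$ does not centralize $N$. The
centralizer of $k$ in $N$ is normalized by $N$ and by $K$, hence it is trivial.
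Thus the centralizer of $k$ in $G$ is $K$, and the conjugacy class of $k$ is the
whole coset $kN$. The group $K'$ contains an element $gkg^{-1}$ of this coset, so
$K'\subset gKg^{-1}$. Then $G=KgKg^{-1}$, that is, $G=KgK$. This forces $g\in K$
and $G=K$, a contradiction.
\qed

\subsection{Theorem}\label{abelian}
Let $t_0\in\CC$ be transcendental. Let $X$ be a projective variety of Kodaira
dimension zero, and let $G$ be a finite group of birational automorphisms of
$X$ such that $X/G$ is birational to $M_{t_0}$. Then $G$ is abelian and it is
generated by $n-2$ elements.

\ts
Put $M=M_{t_0}$. Let $E=\sum E_i$ be the reduced branch divisor of the
normalization of $M$ in $\CC(X)$. We take for $X$ an equivariant resolution of
this normalization, such that $\pi:X\rightarrow M$ is \'etale over $M-E$.

We first show that the cover moves with $t$. The ramification divisor $R$ of
$\pi$ is a canonical divisor of $X$. A component of $\pi^*E$ is either contracted
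by $\pi$ or, as the cover is Galois, ramified. Hence $\pi^*E\leq cR$ for some
$c>0$, and
$$
h^0(M,E_i)\,\leq\,h^0(X,cK_X)\,=\,1.
$$
Also $p_g(X)=1$. Let ${\bf k}=\overline{\QQ}(t_0)$. The group ${\rm Pic}(M)$ is
torsion free, so by \ref{mirrors} the group ${\rm Aut}(\CC/{\bf k})$ acts trivially
on it. Each $E_i$ is the only effective divisor in its class, and so it is
defined over ${\bf k}$. The \'etale cover of $M-E$ is then defined over a finite
extension of ${\bf k}$, and we may assume that $X$ and the action of $G$ are too.

As $t_0$ is transcendental, ${\bf k}$ is the function field of the $t$-line over
$\overline\QQ$. Thus $E$ spreads out to a divisor $\cE=\sum\cE_i$ in $\cM$, and $X$
spreads out to a family as in Lemma \ref{lift}. There is a Zariski open subset
$B'\subset B$ over which each $\cE_i$ has irreducible fibers and $(\cM,\cE)$ has a
simultaneous log resolution. The sets $U_t:=M_t-\cE$ form a differentiable fiber
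bundle over $B'$.

Choose $s$ near $s_\infty$ such that $t=t(s)$ is real and positive. Move the loop
of \ref{torus} slightly so that it lies in $B'$, and let
$\varphi:U_t\rightarrow U_t$ be its monodromy diffeomorphism. We have two oriented
tori in $U_t$,
$$
\tau\,:=\,\tau_t,\qquad\tau'\,:=\,\varphi(\tau),
$$
which we make transversal by a small isotopy. By (\ref{one}),
$\tau\cdot\tau'=\pm1$. Let $\tilde\tau\subset X_s$ be as in Lemma \ref{lift} and let
$\tilde\tau'$ be a component of $\pi^{-1}(\tau')$, both with the lifted orientation.
Let $K$ and $K'$ be their stabilizers in $G$. These groups are quotients of
$\pi_1(\tau)\cong\pi_1(\tau')\cong\ZZ^r$.

As the class of $\tilde\tau$ is invariant, it has the same intersection number
with each of the $[G:K']$ components $g\tilde\tau'$ of $\pi^{-1}(\tau')$. The sum of
these numbers is $(\sharp K)\,\tau\cdot\tau'$. Therefore
$$
\tilde\tau\cdot\tilde\tau'\,=\,\pm\frac{(\sharp K)(\sharp K')}{\sharp G}.
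$$
On the other hand, $K\cap K'$ acts freely on the finite set
$\tilde\tau\cap\tilde\tau'$ and preserves the local intersection signs. So
$\sharp(K\cap K')$ divides this non-zero number, and
$$
\sharp(KK')\,=\,\frac{(\sharp K)(\sharp K')}{\sharp(K\cap K')}\,\geq\,\sharp G.
$$
Thus $G=KK'$.

Since $M_t$ is simply connected, $H_1(U_t,\ZZ)$ is generated by small loops around
the irreducible divisors $\cE_i\cap M_t$. The class of each such loop is fixed by
$\varphi$. Hence $H_1(\tau,\ZZ)$ and $H_1(\tau',\ZZ)$ have the same image in
$H_1(U_t,\ZZ)$, and $K$ and $K'$ have the same image in $G/[G,G]$. Lemma
\ref{groups} now gives $G=K$.
\qed

\subsection{Remarks}
The bound $n-2$ is attained by the group $H$ of the Dwork pencil. The theorem
applies to every irreducible hypersurface of degree $n$ in $\PP^{n-1}$ which is a
Galois cover of $M_{t_0}$, however singular. Indeed, its Kodaira dimension is at
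most zero by adjunction, and at least zero since it dominates $M_{t_0}$.

Abelian groups like $K$, which act at a deepest point of a normal crossing
divisor, are familiar from the study of group actions on log CY pairs (see for
example \cite{Mo}). What forces $K$ to be all of $G$ here is the second torus.

\section{The converse}

\subsection{Invariants of monomial groups}\label{monomial}
We call a pair $(X,G)$ \emph{monomial} if each irreducible constituent of the
$\tG$-module $V$ is induced from a one-dimensional representation of a
subgroup. For such a pair, let $V=\bigoplus V_i$ be the isotypic decomposition,
with multiplicities $m_i$. Then $\dim{\rm End}_{\tG}(V)=\sum m_i^2$. Each $V_i$ is
a direct sum of blocks of dimension $m_i$ which are permuted transitively by
$\tG$, and the stabilizer $G_i$ of a block $W_i\subset V_i$ acts on it by scalars.

At a point where only coordinates from $W_i$ are non-zero, some partial
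derivative of $F$ is non-zero (cf.\ \cite[\S3]{OY}). Thus the part of $F$ of degree
at least $n-1$ in $W_i$ is a non-zero $G_i$-invariant. It follows that there is a
linear form $\ell\neq0$ such that $G_i$ acts trivially on $S^{n-1}W_i\cdot\ell$. We
can take $\ell$ in one isotypic component, say $V_{\sigma(i)}$.

Summing over $\tG/G_i$ maps $S^{n-1}W_i\cdot\ell$ onto a space of $\tG$-invariants
$I_i\subset S^{n-1}V_i\cdot V_{\sigma(i)}$. No monomial has degree at least $n-1$
in two blocks. So this map is injective and the sum of the $I_i$ is direct. As
$n-1\geq4$, we get from (\ref{moduli}):
\begin{equation}\label{count}
\md(X,G)\,\geq\,\sum_i\left(\binom{m_i+3}{4}-m_i^2\right)\,+\,
\dim\Big((S^nV)^{\tG}\big/\bigoplus_i I_i\Big).
\end{equation}
The $i$-th term of the sum is $0$ for $m_i=1$, it is $1$ for $m_i=2$, and it is at
least $6$ for $m_i\geq3$.

\subsection{Proposition}\label{abelian case}
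Let $(X,G)$ be a pair such that $G$ is abelian and $X/G$ is birational to a
Mirror. Then $(X,G)\cong(X_{\sigma,s},H_\sigma)$ for some $\sigma\in S_n$ and
$s\in B$. The conjugacy class of $\sigma$ is determined by the pair.

\ts
We first show that $\tG$ is abelian. Let $g\in\tG$ lift a junior element. The
commutators of $g$ with the elements of $\tG$ form a group of scalars $\mu_k$, with
$k$ dividing $n$. The eigenvalues of $g$ are then stable under $\mu_k$. Rescale $g$
so that its eigenvalue at a junior fixed point is $1$. The eigenvalues on the
tangent space of $X$ are obtained by omitting this $1$ and one more eigenvalue.
Hence the age satisfies
$$
1\,\geq\,\frac nk\cdot\frac{k-1}2-\frac{k-1}k\,=\,\frac{(k-1)(n-2)}{2k}.
$$
So $k=1$, or $n=6$ and $k=2$.

Suppose that $\tG$ is not abelian. By (J3) we then have $n=6$ and
$[\tG,\tG]=\{\pm1\}$. If $C$ is the center, $\tG/C$ is an elementary abelian
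$2$-group, and each irreducible constituent of $V$ has dimension
$[\tG:C]^{1/2}$. This number divides $6$, so $[\tG:C]=4$ and
$V=U_1\oplus U_2\oplus U_3$ with $\dim U_i=2$. The elements outside $C$ have trace
zero on each $U_i$. Since $\tG\subset SL_6(\CC)$, the group $C$ acts trivially on
$S^2U_1\otimes S^2U_2\otimes S^2U_3$, and the other elements have traces of
absolute value $1$ on it. So this space contains at least $(27-3)/4=6$
independent invariants. If the $U_i$ are pairwise non-isomorphic, then
$\md(X,G)\geq6-3$. If, say, $U_1\cong U_2$, then $S^3U_1\otimes U_2\otimes S^2U_3$
gives $24/4=6$ more invariants and $\md(X,G)\geq12-9$. Both cases contradict (J1).

Thus $\tG$ is diagonal in suitable coordinates, and $x_1\cdots x_n$ is invariant.
By (J1) and (\ref{count}) all $m_i$ are at most $2$. Then $x_1\cdots x_n$ is not in
$\bigoplus I_i$, and (\ref{count}) shows that all $m_i=1$. It also shows that the
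invariant monomials of degree $n$ are exactly
\begin{equation}\label{list}
x_1^{n-1}x_{\sigma(1)},\;\ldots,\;x_n^{n-1}x_{\sigma(n)},\;\;x_1x_2\cdots x_n,
\end{equation}
where $\sigma$ is a map from $\{1,\ldots,n\}$ to itself. The first $n$ of these
occur in $F$ with coefficients $c_i\neq0$. The coordinates are unique up to order
and scaling, so $\sigma$ is unique up to conjugation.

The monomial
$$
\prod_ix_{\sigma(i)}\,=\,\Big(\prod_i x_i^{n-1}x_{\sigma(i)}\Big)\Big/(x_1\cdots x_n)^{n-1}
$$
is invariant, so it is in the list (\ref{list}). If $\sigma$ is not bijective, it
equals some $x_i^{n-1}x_{\sigma(i)}$. Then there are distinct $j,l\neq i$ with
$\sigma(j)=\sigma(l)=i$. But $X$ is singular at the points where
$c_jx_j^{n-1}+c_lx_l^{n-1}$ and all other coordinates vanish. Hence $\sigma$ is a
permutation. After rescaling the coordinates, $X=X_{\sigma,s}$ and
$G\subset H_\sigma$. As $X$ is smooth, $s\in B$.

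It remains to show that $G=H_\sigma$. For $g\in G$, we claim that $G$ and $H_\sigma$
have the same orbits on the components of $X^g$. This locus is a disjoint union
of smooth intersections of $X$ with coordinate subspaces. Such an intersection is
connected, unless it is a finite subset of a coordinate line, and the coordinate
points are fixed by $H_\sigma$. So we need only consider a line on which $F$
restricts to $x_i^n+x_j^n$ or to $x_i^{n-1}x_j+x_ix_j^{n-1}$. The points in
question are given by $(x_j/x_i)^k=-1$, with $k=n$ or $k=n-2$. The group $G$ acts on
$x_j/x_i$ through some $\mu_{k'}\subset\mu_k$. If $k'<k$, multiplying the first of
the two monomials by $(x_j/x_i)^{k'}$ gives an invariant monomial which is not in
(\ref{list}). So $G$ is transitive on these points, and the claim follows.

By (J2), the pairs $(X,G)$ and $(X,H_\sigma)$ have the same number of junior
orbits. With the claim, this shows that every junior element of $H_\sigma$ lies in
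$G$. By (J3), $G=H_\sigma$.
\qed

\medskip

The next result allows us to reach transcendental values of $t$. Its proof
follows the usual method of deforming flops (cf.\ \cite{KM}, \cite{dFH}).

\subsection{Proposition}\label{deform}
Let $(X,G)$ be a pair which is not rigid, such that $X/G$ is birational to a
Mirror $M$. Then there is a pair $(X',G)$, with the same group, such that $X'/G$
is birational to $M_{t'}$ with $t'$ transcendental.

\ts
Take $F'\in(S^nV)^{\tG}$ outside the Jacobian ideal of $F$. Let $\cX\rightarrow S$
be the smooth family $X_s=Z(F+sF')$ over an affine neighborhood of $s=0$. After
an \'etale base change, the components of all fixed loci $\cX^g$ have connected
fibers. The quotient $\cY=\cX/G$ has canonical singularities and trivial canonical
class, and the pair $(\cY,Y_0)$ is purely log terminal (plt). Put $b=h^{1,1}(M)$.
By \cite{IR} and (J2) there are $b-1$ crepant exceptional divisors over $\cY$, and
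they all dominate $S$. By \cite{BCHM} there is a projective $\QQ$-factorial terminal
model $\cZ\rightarrow\cY$ which extracts exactly these divisors.

Let $\cZ'$ be $\cZ$, or any variety obtained from it by flops over $S$. Its fibers
are irreducible. We claim that
\begin{itemize}
\item[$(*)$] the fiber $Z'_0$ is normal, the birational map from $M$ to $Z'_0$ is
an isomorphism in codimension one, and each $\QQ$-divisor class on $Z'_0$ extends
to $\cZ'$.
\end{itemize}
Indeed, $(\cZ',Z'_0)$ is plt, so $Z'_0$ is normal and canonical, with trivial
canonical class. Each prime divisor on $Z_0'$ has discrepancy zero over the smooth
variety $M$, hence it is a divisor on $M$. So the push-forward
${\rm Pic}(M)_\QQ\rightarrow{\rm Cl}(Z'_0)_\QQ$ is surjective, and it is injective
only if no divisor is contracted.

The exceptional divisors and an ample class from $\cY$ give $b$ classes on $\cZ'$
which are independent on the generic fiber. Suppose that a combination $\cD$ of
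them is zero on $Z'_0$, and let $L$ be relatively ample. Then $L+m\cD$ is ample on
$Z_0'$, and hence on the generic fiber, for all $m\in\ZZ$. So $\cD$ is numerically
trivial on the generic fiber. That fiber has $h^1({\mathcal O})=0$, and thus the
combination is trivial. Therefore the $b$ classes remain independent on $Z'_0$. As
${\rm Pic}(M)$ has rank at most $b$, this proves $(*)$.

Let $A$ be an ample class on $M$. Extend its transform on $Z_0$ to a class $\cD_0$
on $\cZ$. For rational $c\geq0$ put $\cD_c=\cD_0+cL$, with $L$ relatively ample on
$\cZ$. The stable base locus of $\cD_c|_{Z_0}$ contains no divisor.

Assume that $\cD_c$ is big over $S$. By \cite{BCHM} we can run a $\cD_c$-minimal
model program over $S$ which terminates. A curve in the central fiber which is
contracted in a step lies in the stable base locus. So the exceptional locus
contains no divisor of the central fiber. An exceptional divisor would dominate
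$S$ and would meet that fiber in a divisor, so the step is a flop. By $(*)$, the
flopped locus contains no divisor of the new central fiber either. Hence
restriction to the central fiber commutes with taking transforms, and the argument
applies to the next step. We end with a model $\cZ'$ on which $\cD_c$ is nef over
$S$. The volume of $\cD_c$ on the generic fiber is then its top self-intersection on
$Z'_0$. This is the volume of $\cD_c|_{Z_0}$, which is at least $A^r$.

The class $\cD_c$ is big for large $c$, and its volume on the generic fiber is
continuous in $c$. The lower bound $A^r>0$ thus shows that $\cD_0$ is big. Take
$c=0$. The transform of $A$ on $Z'_0$ is nef and big, hence semiample, and it
defines a small birational morphism $Z'_0\rightarrow M$. As $M$ is smooth, this is
an isomorphism. So $\cZ'$ is a deformation of $M$. By \ref{junior} there is a
holomorphic function $t(s)$ such that $X_s/G$ is birational to $M_{t(s)}$ for small $s$.

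Suppose that $t(s)$ is constant. Then each line $H^{r,0}(X_s)$ is the image of
$H^{r,0}(M)$ under one of the countably many linear maps
$H^r(M,\QQ)\rightarrow H^r(X,\QQ)$. But this line moves with $s$, since $F'$ is not
in the Jacobian ideal. So $t(s)$ is not constant, and it takes a transcendental
value.
\qed

\subsection{Lemma}\label{odd}
If $n$ is odd, a monomial pair is not rigid.

\ts
Suppose that the pair is rigid. By (\ref{count}), all $m_i=1$ and
$(S^nV)^{\tG}=\bigoplus I_i$. Choose coordinates $x_k$ which span the blocks. Then
$I_i$ is spanned by a form
$$
F_i\,=\,\sum_{x_k\in V_i}x_k^{n-1}\ell_k\qquad(\ell_k\in V_{\sigma(i)}),
$$
whose terms are permuted by $\tG$. So the product of all $n$ terms
$x_k^{n-1}\ell_k$ is invariant. As $\tG\subset SL_n(\CC)$, the monomial
$x_1\cdots x_n$ is invariant up to sign. Since $n-1$ is even, $\ell_1\cdots\ell_n$
is invariant. It is homogeneous in each $V_j$, and the $F_j$ have distinct
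multidegrees, so it is a multiple of one $F_i$. In particular, all but at most
one of the $\ell_k$ lie in $V_i$.

The $\ell_k$ span a space of dimension at least three, since otherwise $X$ would
contain a linear space of dimension $r-1$. Let $\Lambda\subset\PP^{n-1}$ be the
common zero locus of the $V_j$ with $j\neq i$. Either $\dim\Lambda\geq2$, or
$\dim\Lambda=1$ and one $\ell_k$ vanishes on $\Lambda$. In both cases two of the
factors $\ell_k$ have a common zero on $\Lambda$. At this point $F_i$ is singular,
and so are all other $F_j$. Hence $X$ is singular, a contradiction.
\qed

\subsection{Theorem}\label{converse}
Let $X\subset\PP^{n-1}$ be a smooth hypersurface of degree $n\geq5$, and let $G$ be
a group of automorphisms of $X$ such that $X/G$ is birational to a Mirror $M_t$.
Assume that at least one of the following holds:
\begin{itemize}
\item[(a)] the pair $(X,G)$ is not rigid;
\item[(b)] $t$ is transcendental;
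\item[(c)] $G$ is abelian;
\item[(d)] $n$ is odd and the pair is monomial.
\end{itemize}
Then, in suitable coordinates, $X=X_{\sigma,s}$ and $G=H_\sigma$ for some
$\sigma\in S_n$ and $s\in B$.

In particular, the non-rigid pairs whose quotient is birational to a Mirror are
exactly the smooth members of the pencils $(X_{\sigma,s},H_\sigma)$. There is one
such pencil for each partition of $n$.

\ts
By Lemma \ref{odd}, (d) implies (a). In case (b) the group is abelian by Theorem
\ref{abelian}. In case (a) it is abelian by Proposition \ref{deform} and Theorem
\ref{abelian}. So Proposition \ref{abelian case} applies in all cases.

Conversely, the quotients $X_{\sigma,s}/H_\sigma$ are birational to Mirrors by
\cite{BGK} (see \ref{pencils}). By (\ref{moduli}) and (\ref{list}) these pairs have
one modulus. By Proposition \ref{abelian case}, different cycle types give
non-isomorphic pairs.
\qed

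\section{The case of quintics}

\subsection{The seven pencils}\label{seven}
For $n=5$ the pencils are $X_{\sigma,t}=Z(F_\sigma-5tx_1x_2\cdots x_5)$, with
$F_\sigma$ as in the table. The first six are numbered as in \cite{DGJ} and
\cite{BGK}. The seventh is not listed there, although the theorem of \cite{BGK}
applies to it.
{\renewcommand{\arraystretch}{1.3}
$$
\begin{array}{|c||l|l|r|}
\hline
&\mbox{cycle type}&F_\sigma&\sharp H_\sigma\\ \hline\hline
1&1,1,1,1,1&x_1^5+x_2^5+x_3^5+x_4^5+x_5^5&125\\ \hline
2&5&x_1^4x_2+x_2^4x_3+x_3^4x_4+x_4^4x_5+x_5^4x_1&41\\ \hline
3&4,1&x_1^4x_2+x_2^4x_3+x_3^4x_4+x_4^4x_1+x_5^5&51\\ \hline
4&3,1,1&x_1^4x_2+x_2^4x_3+x_3^4x_1+x_4^5+x_5^5&65\\ \hline
5&3,2&x_1^4x_2+x_2^4x_3+x_3^4x_1+x_4^4x_5+x_5^4x_4&39\\ \hline
6&2,1,1,1&x_1^4x_2+x_2^4x_1+x_3^5+x_4^5+x_5^5&75\\ \hline
7&2,2,1&x_1^4x_2+x_2^4x_1+x_3^4x_4+x_4^4x_3+x_5^5&45\\ \hline
\end{array}
$$
}

To exclude rigid pairs we use the Euler number of the Mirror quintic and the
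classical lists of finite primitive linear groups of degree at most five
(\cite{Bl}, \cite{Br}).

\subsection{Theorem}\label{quintics}
Let $X\subset\PP^4$ be a smooth quintic and let $G$ be any group of automorphisms
of $X$. Then $X/G$ is birational to a Mirror quintic if and only if, in suitable
coordinates, $X$ is a member of one of the seven pencils in \ref{seven} and
$G=H_\sigma$.

\ts
Assume that $X/G$ is birational to $M_t$. By Theorem \ref{converse}(d) it suffices
to show that the pair is monomial.

Let $k(G)$ be the number of conjugacy classes of $G$, and let $C(g)$ be the
centralizer of $g$. The Euler number of $M_t$ is $200$, so (\ref{orb}) gives
$$
200\,=\,\sum_{[g]}e\big(X^g/C(g)\big).
$$
The identity contributes at most $4$. Let $g\neq1$ and lift it to $\tG$. Its
eigenspaces have dimension at most three. One of dimension one contributes at
most $1$. One of dimension two gives a line in $X$ or at most five points, and
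contributes at most $2$ or $5$ respectively. One of dimension three gives a smooth
plane curve and contributes at most $2$. A total of $11$ would need two lines not
contained in $X$ and a further point on $X$. In that case the eigenvalues on the
two lines are fifth roots of unity, and so is the last eigenvalue. If $x_5$ is the
last eigencoordinate, $x_5^5$ is then the only invariant monomial $x_5^4x_j$. It
must occur in $F$, so the point is not on $X$. Hence $200\leq4+10(k(G)-1)$, that is,
$$
k(G)\,\geq\,21.
$$

Suppose that the pair is not monomial. Then there is a subspace $N\subset\CC^5$ of
dimension at least two on which its stabilizer $G_N\subset\tG$ acts primitively.
Here either $G_N=\tG$, or $\dim N=2$ and $\tG$ interchanges $N$ with a second plane
$N'$. We derive a contradiction for each value of $\dim N$.

Let $\dim N=5$. By \cite{Br}, either $G$ is one of $A_5$, $S_5$, $A_6$, $S_6$,
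$PSL_2(11)$, $PSp_4(3)$, or $G=(\ZZ/5\ZZ)^2\rtimes Q$ with $Q\subset SL_2(5)$. The
first six groups have $5,7,7,11,8,20$ classes. In the last case $Q$ acts
irreducibly, by primitivity. If $Q=SL_2(5)$, then $k(G)=9+5$. Otherwise $Q$ has
order prime to $5$ and acts freely on the non-zero vectors, so
$k(G)=k(Q)+24/\sharp Q\leq7+8$. In all cases $k(G)\leq20$.

Let $\dim N=4$. The group $G$ acts faithfully on $\PP(N)$, since no $g\neq1$ fixes
a divisor of $X$. The form $f=F|_N$ is non-zero, and each element of $G$ has a
unique lift $h\in GL(N)$ with $f\circ h=\det(h)f$. So $G$ is a primitive subgroup of
$GL_4(\CC)$ without non-trivial scalars, and it has no non-trivial abelian normal
subgroup. A minimal normal subgroup is then a product of non-abelian simple groups.
Simple groups have no irreducible representation of degree two, so this subgroup
is irreducible and simple. By \cite{Bl} it is $A_5$. Thus $G$ is $A_5$ or $S_5$, and
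$k(G)\leq7$.

Let $\dim N=3$. As $X$ contains no plane, $F|_N$ defines an invariant plane curve
of degree five. A finite primitive subgroup of $PGL_3(\CC)$ contains the image of
the Heisenberg group of order $27$, the icosahedral group or Klein's group of
order $168$ \cite{Bl}. For the first, the degree of an invariant curve is divisible
by $3$. For the others, the least odd degrees are $15$ and $21$. So this case does
not occur.

Finally, let $\dim N=2$. The image of $G_N$ in $PGL(N)$ is $A_4$, $S_4$ or $A_5$. All
its orbits on $\PP(N)$ have even length, so $F|_N=0$. Let $W$ be a $G_N$-stable
complement of $N$. The equivariant map
$$
W\,\longrightarrow\,S^4N^*,\qquad w\,\longmapsto\,(\partial_wF)|_N
$$
has rank at least two, because $X$ is smooth along the line $\PP(N)$. Up to a twist
by a character, $S^4N^*$ is a linear representation of $A_4$, $S_4$ or $A_5$. These
groups have no primitive linear representation of degree two. So $W$ contains no
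second primitive plane $N'$, and $G_N=\tG$.

Let $h\in\tG$ act on $N$ by a scalar $a$. By the bound on the rank, and since
$\det(h)=1$, the eigenvalues of $h$ are $a,a,a^{-4},a^{-4},a^6$. In particular $h$ is
determined by $a$, and these elements form a cyclic group. If $a^{20}\neq1$, then
a line in the $a^{-4}$-eigenspace lies in $X$. The same rank argument for this line
shows that $a^{16}$ occurs at least twice among $a,a,a^6$, so $a^{15}=1$. Thus the
cyclic group has order at most $20$, and it contains $\mu_5$. So $G$ is an extension
of $A_4$, $S_4$ or $A_5$ by a group of order at most $4$, and $k(G)\leq4\cdot5=20$.
This is the last contradiction.
\qed

\subsection{Higher degrees}
For $n\geq6$ we have not proved the analogue of Theorem \ref{quintics} for every
single pair. By Theorem \ref{converse}, an exception would be one of the finitely
many rigid pairs of \ref{pairs}. Its group would be non-abelian, and the parameter
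$t$ of its Mirror would be an algebraic number. We know of no such pair.

\end{document}
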